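# Spectral gap and cutoff for zero-range processes with non-monotone rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that below the condensation density the spectral gap of a zero-range process is comparable to that of a single particle, on any geometry and for any rates with a positive or infinite limit. When the limit is finite we also prove cutoff, at an explicit time, on every sequence of expanders. The rates need not be monotone. The proofs rest on a maximum principle for tail densities borrowed from the Becker–Döring equations.

**Contents.** 1. Introduction. 2. Tail density and the maximum principle for the particle system. 3. On the spectral gap. 4. On the mixing time.

## 1. Introduction

This note concerns the zero-range process with $n$ sites and $m$ particles. It is the Markov chain $X(t)$ on $\Omega=\{x\in\mathbb Z_+^n:\sum_i x_i=m\}$ with generator

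$$\mathcal Lf(x)=\sum_{i,j}P_{ij}\,r(x_i)\big(f(x^{ij})-f(x)\big),\qquad x^{ij}=x-e_i+e_j. \tag{1.1}$$

Here $P$ is a doubly stochastic matrix, $r(0)=0$, and $r(k)>0$ for $k\ge1$. A site $i$ holding $k$ particles releases one at rate $r(k)$, and this particle moves to $j$ with probability $P_{ij}$.

The model goes back to Spitzer [20]. For non-decreasing $r$ it is attractive, that is, it admits an order-preserving coupling. For decreasing $r$ it is a standard model of condensation [8, 10].

We ask whether the process relaxes quickly at every density at which it does not condense, with or without attractiveness. We show that it does, and we determine its mixing time on expanders.

### 1.1. A short account of equilibria and relaxation

Our standing assumption is

$$\lim_{k\to\infty}r(k)=z_s\in(0,\infty]. \tag{1.2}$$

Set $w(k)=1/(r(1)\cdots r(k))$, with $w(0)=1$. The measure $\pi(x)=\pi_m(x)\propto\prod_i w(x_i)$ is invariant. Whenever $Z(z)=\sum_k w(k)z^k$ is finite, let

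$$\nu_z(k)=w(k)z^k/Z(z),\qquad R(z)=\sum_k k\,\nu_z(k).$$

The function $R$ is an increasing bijection from $[0,z_s)$ onto an interval $[0,\varrho_s)$, and $\varrho_s\in(0,\infty]$ is the *critical density*. It can be finite only if $z_s$ is finite. For instance, $r(k)=1+b/k$ with $b>2$ gives $\varrho_s=1/(b-2)$.

We write $z(\cdot)$ for the inverse of $R$, extended by $z(s)=0$ for $s<0$ and $z(s)=z_s$ for $s\ge\varrho_s$.

Let $\mathbb E$ denote expectation under $\pi$. The Dirichlet form, the spectral gap (or Poincaré constant) and its one-particle analogue are

$$\mathcal E_P(f)=\frac12\sum_{i,j}P_{ij}\,\mathbb E\big[r(x_i)(f(x^{ij})-f(x))^2\big],$$

$$\operatorname{gap}(P)=\inf_f\frac{\mathcal E_P(f)}{\operatorname{Var}_\pi f},\qquad \lambda(P)=\inf_{\varphi\perp\mathbf 1}\frac{\langle\varphi,(I-P)\varphi\rangle}{\|\varphi\|_2^2}.$$

In the *mean-field* case $P_{ij}=1/n$ we write $\mathcal E$ for $\mathcal E_P$.

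Sharp gap estimates are known for rates that increase at a linear pace [5, 14], for constant rates [18], for $r(k)=k^\gamma$ with $0<\gamma<1$ [19], and for rates increasing sublinearly to infinity [22]. Hermon and Salez [12] showed that a mean-field estimate transfers to every $P$. None of these classes of rates allows condensation. For condensing rates, polynomial relaxation bounds appear in the study of metastability [2].

Let $t_{\rm mix}(\varepsilon)$ be the first time at which the law of $X(t)$ is within total variation distance $\varepsilon$ of $\pi$ for every initial state. There is *cutoff* when its leading order does not depend on $\varepsilon$. In the mean-field case, cutoff was proved by Merle and Salez [17] for constant rates, by Hermon and Salez [13] for bounded non-decreasing rates, and by Tran [22] for sublinear increasing rates.

### 1.2. Main results

Throughout, $m$ and $P$ depend on $n$, and $m/n\to\varrho\in(0,\infty)$.

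**Theorem 1.1** (***Spectral gap***). *Assume (1.2) and $\varrho<\varrho_s$. There is a constant $C$, depending only on $r$ and $\varrho$, such that for all large $n$ and every doubly stochastic $P$,*

$$C^{-1}\lambda(P)\le\operatorname{gap}(P)\le C\lambda(P).$$

*If instead $\varrho\ge\varrho_s$, the mean-field gap tends to $0$.*

In particular, on a discrete torus of side $L$ the gap is of order $L^{-2}$ at every subcritical density. The constant comes from a compactness argument and is not explicit.

For the second result, let $t_{\rm hit}$ be the maximum over sites $v$ of the expected hitting time of $v$, for the rate-one random walk with matrix $P$ started from the uniform law.

**Theorem 1.2** (***Cutoff on expanders***). *Assume (1.2) with $z_s=1$, and $\inf_n\lambda(P)>0$. For every $\varepsilon\in(0,1)$,*

$$\frac{t_{\rm mix}(\varepsilon)}{t_{\rm hit}}\longrightarrow\mathcal I(\varrho):=\int_0^\varrho\frac{ds}{1-z(s)}.$$

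*The limit is finite if and only if $\varrho<\varrho_s$.*

Any finite $z_s$ reduces to $z_s=1$ by a change of time unit. In the mean-field case $t_{\rm hit}=n-1$, so we recover the worst-case formulas of [13, 17] without monotonicity.

On sparse expanders the result is, to our knowledge, new even for constant rates. For example, on $d$-regular expanders of diverging girth with $r(k)=1$ for $k\geq1$, it gives

$$t_{\rm mix}(\varepsilon)\sim\frac{d-1}{d-2}\Big(\varrho+\frac{\varrho^2}2\Big)n.$$

### 1.3. Method of proof

Two familiar approaches meet an obstacle here. Monotone couplings do not exist, and an induction on the number of sites passes through supercritical subsystems, where the desired estimate fails.

We use instead the idea of Cañizo, Einav and Lods [4] for the Becker–Döring equations. They first obtain from the entropy that the monomer concentration becomes subcritical. The tail sums of the cluster distribution then satisfy a linear inequality with a maximum principle, and a supersolution bounds them. Tail sums were used earlier in [15]. They also appear in Schlichting's work [21] on exchange-driven growth, which includes the deterministic mean-field limit of (1.1).

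In our setting the monomer concentration is replaced by the average jump rate. We show that under *any* law $f^2\pi$, the expected tails of the occupation numbers satisfy the stationary form of the inequality of [4], with a source controlled by $\mathcal E(f)$. The outcome is Proposition 2.4, which limits the mass held by large sites.

For Theorem 1.1, this proposition confines functions of small energy to typical configurations. There the sites with zero or one particle act as a reservoir, which turns the conservation law into a weak convex interaction. We treat that interaction by squaring the generator, in the spirit of [3, 6].

For Theorem 1.2, the proposition shows that sites of intermediate size carry no mass. We follow the macroscopic sites through their Green potential, much as one follows the odometer of a divisible sandpile [16]. Once they have dissolved, we conclude from small entropy and the spectral gap, as in [17].

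### 1.4. Organization of the paper

Section 2 contains the tail estimates. Section 3 treats the subcritical part of Theorem 1.1. Section 4 proves Theorem 1.2 and deduces from it the last assertion of Theorem 1.1. Constants $C$ may change from line to line and never depend on $n$ or $f$.

## 2. Tail density and the maximum principle for the particle system

The form of $\pi$ gives

$$r(x_i)\pi_m(x)=\kappa\,\pi_{m-1}(x-e_i),\qquad\kappa=\mathbb E\,r(x_1). \tag{2.1}$$

Hence, for $i\ne j$ and any function $h$,

$$\mathbb E[r(x_i)h(x,x^{ij})]=\mathbb E[r(x_j)h(x^{ji},x)]. \tag{2.2}$$

Let $c_k=c_k(x)$ be the fraction of sites holding $k$ particles. Let $\mathcal P_a$ be the set of probability measures on $\mathbb Z_+$ with mean at most $a$. It is compact in $\ell^1$. In this section $m$ is arbitrary, subject only to the stated upper bounds.

We start with a quantitative version of the one-block estimate of [11].

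**Lemma 2.1.** *Let $\mathcal C\subset\mathcal P_a$ be closed and contain none of the measures $\nu_z$. For $m\le an$ and every $f$,*

$$\mathbb E[f^2;\,c\in\mathcal C]\le\frac Cn\big(\mathbb Ef^2+\mathcal E(f)\big).$$

*Proof.* Assume $\mathbb Ef^2=1$. Fix $k\ge1$ and $l\ge0$, and set

$$J=J_{kl}(c)=r(k)c_kc_l-r(l+1)c_{l+1}c_{k-1}.$$

Let a prime denote evaluation at $x^{ij}$, and put

$$\langle\!\langle\,\cdot\,\rangle\!\rangle=n^{-2}\sum_{i\ne j}\mathbb E\big[r(k)\mathbf 1_{\{x_i=k,\,x_j=l\}}\,\cdot\,\big].$$

By (2.2), $\langle\!\langle h-h'\rangle\!\rangle=\mathbb E[Jh]+O(\mathbb E|h|/n)$. Also, $\langle\!\langle|h|\rangle\!\rangle$ and $\langle\!\langle|h'|\rangle\!\rangle$ are at most $C\,\mathbb E|h|$. For $h=f^2J$ we have

$$h-h'=(f-f')(fJ+f'J')+ff'(J-J').$$

Since $|J-J'|\le C/n$ and $\langle\!\langle(f-f')^2\rangle\!\rangle\le2\mathcal E(f)/n$, the Cauchy–Schwarz inequality gives

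$$\mathbb E[f^2J^2]\le C\big(\mathcal E(f)/n\big)^{1/2}\,\mathbb E[f^2J^2]^{1/2}+C/n.$$

Thus $\mathbb E[f^2J_{kl}^2]\le C_{kl}(1+\mathcal E(f))/n$.

Suppose all the $J_{kl}$ vanish at some $c\in\mathcal P_a$. Choosing $l$ with $c_l>0$, we find $r(k)c_k=zc_{k-1}$ for all $k$, where $z=r(l+1)c_{l+1}/c_l$. So $c=\nu_z$. By compactness, some finite sum of the $J_{kl}^2$ is therefore bounded below on $\mathcal C$ by a positive constant, and the lemma follows. ∎

For the rest of the section we fix $0<\bar\varrho<\varrho_s$ and assume $m\le\bar\varrho n$. Note that $\nu_z\in\mathcal P_{\bar\varrho}$ exactly when $z\le z(\bar\varrho)$.

If $\mathbb Ef^2=1$, the *tail density* of $f$ is the sequence

$$G_k=\mathbb E\Big[f^2\sum_{l\ge k}c_l\Big],\qquad k\ge0.$$

It vanishes for $k>m$, and $G_k\le\bar\varrho/k$ for $k\ge1$.

**Lemma 2.2.** *There are $0<\omega<\beta$, an integer $L$ and a constant $C$ such that every tail density satisfies*

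$$\omega(G_{k-1}-G_k)+\beta(G_{k+1}-G_k)+S_k\ge0,\qquad k\ge L, \tag{2.3}$$

*with sources $S_k\ge0$ obeying*

$$\sum_{k>K}S_k\le\frac Cn\Big(\mathcal E(f)+\frac1K\Big)\qquad\text{for all }K\ge L. \tag{2.4}$$

*Proof.* Choose $z(\bar\varrho)<\omega_0<\omega<\beta<z_s$. Take $L$ so large that $r(k)(1-\bar\varrho/L)\ge\beta$ for all $k\ge L$. For such $k$ put

$$[h]_k=n^{-2}\sum_{i\ne j}\mathbb E\big[r(k)\mathbf 1_{\{x_i=k,\,x_j<L\}}\,h\big],$$

and again write $f'=f(x^{ij})$.

At least a fraction $1-\bar\varrho/L$ of the sites hold fewer than $L$ particles. Hence

$$[f^2]_k\ge\beta(G_k-G_{k+1}).$$

Let $\zeta_L(c)=\sum_{l\le L}r(l)c_l$, a bounded continuous function of $c$. By (2.2),

$$[f'^2]_k\le\mathbb E[f^2c_{k-1}\zeta_L]\le\omega_0(G_{k-1}-G_k)+C\,\mathbb E[f^2c_{k-1};\,\zeta_L\ge\omega_0].$$

Since $f^2\le(\omega/\omega_0)f'^2+C(f-f')^2$, we obtain (2.3) with

$$S_k=C\,[(f-f')^2]_k+C\,\mathbb E[f^2c_{k-1};\,\zeta_L\ge\omega_0].$$

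The first terms sum to at most $C\mathcal E(f)/n$. For the second terms we use $\sum_{k>K}c_{k-1}\le\bar\varrho/K$ and Lemma 2.1. That lemma applies because $\zeta_L(\nu_z)\le z<\omega_0$ whenever $\nu_z\in\mathcal P_{\bar\varrho}$. ∎

The operator in (2.3) is that of [4], with constant coefficients. As time is absent, its maximum principle is elementary.

**Lemma 2.3** (***Maximum principle***). *Let $K\ge L$ and $S=\sum_{k>K}S_k$. Then*

$$G_k\le\overline G_k:=\Big(\frac\omega\beta\Big)^{k-K}\frac{\bar\varrho}K+\frac S{\beta-\omega}\qquad\text{for all }k\ge K.$$

*Proof.* For $k>K$, summing (2.3) from $k$ to infinity gives $\beta G_k\le\omega G_{k-1}+S$. The supersolution $\overline G$ satisfies this relation with equality, and $G_K\le\overline G_K$. The claim follows by induction. ∎

We can now upgrade the $\ell^1$ information of Lemma 2.1 to a distance that sees the mass:

$$d(c,c')=\sum_k(1+k)|c_k-c'_k|.$$

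**Proposition 2.4.** *For each $\varepsilon>0$ there are $C_\varepsilon$ and $n_0$ such that, for $n\ge n_0$, $m\le\bar\varrho n$, $M\ge1$ and every $f$,*

$$\mathbb E\big[f^2;\ d(c,\nu_{z(m/n)})>\varepsilon,\ \|x\|_\infty\le M\big]\le\varepsilon\,\mathbb Ef^2+C_\varepsilon\frac Mn\,\mathcal E(f).$$

*Proof.* Assume $\mathbb Ef^2=1$, and let $\mathcal T_K(c)=\sum_k(k-K)_+c_k$. For $K\ge L$, Lemmas 2.2 and 2.3 give

$$\mathbb E[f^2\mathcal T_K;\ \|x\|_\infty\le M]\le\sum_{K<k\le M\wedge m}G_k\le\frac CK+C\frac Mn\mathcal E(f), \tag{2.5}$$

with $C$ independent of $K$ and $M$.

Choose $\eta<\varepsilon/6$ such that $d(\nu_{z(s)},\nu_{z(s')})\le\varepsilon/2$ whenever $s,s'\in[0,\bar\varrho]$ and $|s-s'|\le3\eta$. Then choose $K$ so that $C/(K\eta)\le\varepsilon/2$ and $\mathcal T_K(\nu_z)\le\eta$ for all $z\le z(\bar\varrho)$. Let $\mathcal C$ consist of the $c\in\mathcal P_{\bar\varrho}$ at $\ell^1$ distance at least $\eta/(K+1)$ from all these $\nu_z$.

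Suppose $c(x)\notin\mathcal C$ and $\mathcal T_K(c(x))\le\eta$. Then $d(c,\nu_z)\le3\eta$ for some $z\le z(\bar\varrho)$. This forces $|R(z)-m/n|\le3\eta$, and hence $d(c,\nu_{z(m/n)})\le\varepsilon$.

It remains to bound the two excluded events. Lemma 2.1 handles $\{c\in\mathcal C\}$, and (2.5) with Markov's inequality handles $\{\mathcal T_K>\eta\}$. ∎

## 3. On the spectral gap

We first prove a Poincaré inequality for a product measure perturbed by a convex function of two linear statistics.

**Lemma 3.1.** *Let $p$ be a positive probability measure on $\{1,2,\dots\}$ such that $p(l)\le A\theta^{l-k}p(k)$ for $l\ge k$, where $0<\theta<1$. Let $a_k\in\mathbb R^2$ satisfy $a_1=0$ and $|a_{k+1}-a_k|\le3$. Let $\Phi:\mathbb R^2\to[0,\infty)$ be smooth and convex, with bounded second and third derivatives and*

$$|\nabla\Phi|\le\delta_0:=\tfrac1{50}\log(1/\theta).$$

*For $s^0\in\mathbb R^2$ and $y\in\{1,2,\dots\}^n$ set*

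$$s(y)=s^0+\frac1n\sum_ia_{y_i},\qquad\mu(y)\propto e^{-n\Phi(s(y))}\prod_ip(y_i).$$

*Then for large $n$, uniformly in $s^0$, every $F\in L^2(\mu)$ satisfies*

$$\operatorname{Var}_\mu F\le C\sum_i\mu\big[\mathbf 1_{\{y_i\ge2\}}(F(y)-F(y-e_i))^2\big].$$

*Proof.* Let $E_i$ be the conditional expectation given all coordinates except $y_i$, and define $E_{ij}$ likewise. Put $D_i=I-E_i$ and $\mathcal D=\sum_i\mu[(D_iF)^2]$.

*Step 1: one site.* Any conditional law $\tilde p$ of $y_i$ satisfies $\tilde p(l)\le A\theta_1^{l-k}\tilde p(k)$ for $l\ge k$, with $\theta_1=\theta e^{3\delta_0}<1$. By Cauchy–Schwarz,

$$(\varphi(l)-\varphi(1))^2\le C\sum_{k=2}^l\theta_1^{-(l-k)/2}(\varphi(k)-\varphi(k-1))^2.$$

Summing against $\tilde p(l)$ gives

$$\operatorname{Var}_{\tilde p}\varphi\le C\sum_{k\ge2}\tilde p(k)(\varphi(k)-\varphi(k-1))^2.$$

It is thus enough to prove $\operatorname{Var}_\mu F\le2\mathcal D$.

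*Step 2: the law of two sites.* Fix $i\ne j$ and condition on the other coordinates. Let $s'$ be the value of $s$ when $y_i=y_j=1$, and let $H=D^2\Phi(s')$. Let $q$ be the law of $y_i$ given $y_j=1$.

The law $\gamma(k,l)$ of $(y_i,y_j)$ is proportional to $q(k)q(l)e^{-W(k,l)}$, where

$$W=n\Big[\Phi\big(s'+\tfrac{a_k+a_l}n\big)-\Phi\big(s'+\tfrac{a_k}n\big)-\Phi\big(s'+\tfrac{a_l}n\big)+\Phi(s')\Big].$$

We have $|W|\le6\delta_0\min(k,l)$ and $|W|\le Ckl/n$. Moreover $W=H(a_k,a_l)/n+O(kl(k+l)/n^2)$. Therefore

$$e^{-W}=1-\frac{H(a_k,a_l)}n+O\big(n^{-2}e^{4\delta_0(k+l)}\big).$$

Put $b=\sum_kq(k)a_k$ and $V_k=\sum_lq(l)e^{-W(k,l)}$. Since $V_k\ge e^{-6\delta_0k}$, we get

$$V_k^{-1}=1+\frac{H(a_k,b)}n+O\big(n^{-2}e^{14\delta_0k}\big),\qquad V:=\sum_kq(k)V_k=1-\frac{H(b,b)}n+O(n^{-2}).$$

If $\hat q$ is the common marginal of $\gamma$, it follows that

$$\frac{\gamma(k,l)}{\hat q(k)\hat q(l)}=\frac{e^{-W}V}{V_kV_l}=1-\frac{H(a_k-b,a_l-b)}n+O\big(n^{-2}e^{20\delta_0(k+l)}\big). \tag{3.1}$$

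By Step 1, $\hat q(k)\le A\theta_1^{k-1}$. Hence $ke^{20\delta_0k}$ has bounded norm in $L^2(\hat q)$.

*Step 3: cross terms.* In this step norms and scalar products are those of $L^2(\gamma)$. Write

$$F_1=E_jF-E_{ij}F,\qquad F_2=E_iF-E_{ij}F,\qquad U=F-E_iF-E_jF+E_{ij}F.$$

Then $F_1$ and $F_2$ are centred functions of $y_i$ and $y_j$ respectively. The function $D_iF=U+F_1$ is orthogonal to $F_2$, and $D_jF=U+F_2$ is orthogonal to $F_1$. Consequently

$$\langle D_iF,D_jF\rangle=\|U\|^2-\langle F_1,F_2\rangle. \tag{3.2}$$

Let $\alpha_1=\gamma[a_{y_i}F_1]$ and $\alpha_2=\gamma[a_{y_j}F_2]$. Let $B=\|D_iF\|+\|D_jF\|+\|U\|$, which bounds both $\|F_1\|$ and $\|F_2\|$. By (3.1),

$$-\langle F_1,F_2\rangle=\frac{H(\alpha_1,\alpha_2)}n+O(B^2/n^2). \tag{3.3}$$

Now introduce $\xi_i=E_i[a_{y_i}D_iF]$, whose definition does not involve $j$. We have

$$\xi_i-\alpha_1=E_i[a_{y_i}U]+\big(E_i[a_{y_i}F_1]-\alpha_1\big).$$

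The first term has norm at most $C\|U\|$, because $E_i|a_{y_i}|^2\le C$. The second has norm at most $CB/n$ by (3.1). The same bounds hold for $\xi_j-\alpha_2$.

The matrix $H_y=D^2\Phi(s(y))$ is bounded, and $|H_y-H|\le C(y_i+y_j)/n$. Thus

$$\big|\gamma[H_y(\xi_i,\xi_j)]-H(\alpha_1,\alpha_2)\big|\le C\|U\|B+CB^2/n.$$

We combine this with (3.2) and (3.3), and absorb the errors containing $\|U\|$ into $\|U\|^2$. For large $n$ this gives

$$\langle D_iF,D_jF\rangle\ge\frac1n\gamma[H_y(\xi_i,\xi_j)]-\frac C{n^2}\big(\|D_iF\|^2+\|D_jF\|^2\big).$$

*Step 4: summation.* Average over the conditioning and sum over $i\ne j$. Convexity of $\Phi$ gives

$$\sum_{i\ne j}H_y(\xi_i,\xi_j)\ge-\sum_iH_y(\xi_i,\xi_i),$$

and $\sum_i\mu[|\xi_i|^2]\le C\mathcal D$. With $D=\sum_iD_i$ we obtain

$$\mu[(DF)^2]\ge(1-C/n)\,\mathcal D=(1-C/n)\,\mu[F\,DF].$$

The operator $D$ is bounded, self-adjoint and non-negative, and its kernel consists of the constants. For large $n$ its spectrum therefore avoids $(0,1/2)$, which gives $\operatorname{Var}_\mu F\le2\mathcal D$. ∎

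We also need the spectral gap of the Bernoulli–Laplace model [7]. Under the uniform law on the configurations in $\{0,1\}^N$ with a given number of ones,

$$\operatorname{Var}f\le\frac1{2N}\sum_{i,j}E\big[x_i(1-x_j)(f(x^{ij})-f(x))^2\big]. \tag{3.4}$$

Under the same law the covariance matrix of $(x_i)$ has norm at most one. Hence

$$\sum_i\operatorname{Cov}(f,x_i)^2\le\operatorname{Var}f. \tag{3.5}$$

*Proof of Theorem 1.1 for $\varrho<\varrho_s$.* Write $\nu=\nu_{z(\varrho)}$ and fix $\bar\varrho\in(\varrho,\varrho_s)$.

*Step 1: the reservoir.* Set $y_i=\max(x_i,1)$. The pair $s=(c_0,c_1)$ is a function of $y$. It has the form $s(y)$ of Lemma 3.1, with

$$s^0=(1-m/n,\ m/n),\qquad a_1=0,\qquad a_k=(k-1,-k)\ \text{ for }k\ge2.$$

Given $y$, the ones are uniformly arranged among the sites where $y_i=1$.

Put $p(1)=\nu(0)+\nu(1)$ and $p(k)=\nu(k)$ for $k\ge2$. Since $\nu(k+1)/\nu(k)\to z(\varrho)/z_s<1$, this $p$ satisfies the hypothesis of Lemma 3.1.

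The law $\pi(y)$ of $y$ is proportional to $\prod_ip(y_i)$ times a binomial probability: that of $nc_1$ successes in $n(c_0+c_1)$ trials with parameter $\nu(1)/p(1)$. For $s$ near $\bar s=(\nu(0),\nu(1))$, Stirling's formula shows that this probability is comparable to $n^{-1/2}e^{-n\Phi_0(s)}$, where

$$\Phi_0(c_0,c_1)=\sum_{k=0,1}c_k\log\frac{c_k\,p(1)}{(c_0+c_1)\,\nu(k)}.$$

The function $\Phi_0$ is convex, non-negative and zero at $\bar s$. So near $\bar s$ we have $\Phi_0\le A_0|s-\bar s|^2$ and $|\nabla\Phi_0|\le2A_0|s-\bar s|$ for some $A_0>0$.

We extend $\Phi_0$ to the plane. Let $B_\delta$ be the ball of small radius $\delta$ about $\bar s$, and let $\Psi=16A_0\delta(|s-\bar s|-2\delta)$. Take a smooth convex $h$ with $h(t)=|t|$ for $|t|\ge A_0\delta^2$, and set

$$\Phi=\tfrac12\big(\Phi_0+\Psi+h(\Phi_0-\Psi)\big)\ \text{ on }B_{4\delta},\qquad\Phi=\Psi\ \text{ elsewhere}.$$

Then $\Phi=\Phi_0$ on $B_\delta$ and $\Phi=\Psi$ outside $B_{3\delta}$. It is smooth, convex and non-negative, with $|\nabla\Phi|\le16A_0\delta$. We fix $\delta$ so small that Lemma 3.1 applies.

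On $\{s\in B_\delta\}$, the ratio $\pi(y)/\mu(y)$ is comparable to a number independent of $y$.

*Step 2: comparison of Dirichlet forms.* Let $\mathbb Ef=0$, $\mathbb Ef^2=1$ and $F(y)=\mathbb E[f|y]$. On $B_\delta$ both $c_0$ and $c_1$ are bounded below. Hence (3.4) gives

$$\mathbb E[(f-F)^2;\ s\in B_\delta]\le C\mathcal E(f). \tag{3.6}$$

Let $\mathcal G_i$ be the event that $y_i\ge2$ and that both $s(y)$ and $s(y-e_i)$ lie in $B_\delta$. We claim that

$$\sum_i\mathbb E\big[(F(y)-F(y-e_i))^2;\ \mathcal G_i\big]\le C\mathcal E(f). \tag{3.7}$$

Draw $x$ from $\pi(\cdot|y)$ and choose $j$ uniformly among its $nc_0$ empty sites. Write $y'=y-e_i$. The law of $x^{ij}$ is $\pi(\cdot|y')$ if $y_i\ge3$, and $\pi(\cdot|y',x_i=1)$ if $y_i=2$.

By Jensen's inequality and $\inf_{k\ge1}r(k)>0$, estimate (3.7) therefore holds if $F(y')$ is replaced by $\mathbb E[f|y',x_i=1]$ when $y_i=2$. The error in this replacement is

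$$\operatorname{Cov}(f,x_i|y')\big/\pi(x_i=1|y').$$

On $\mathcal G_i$ the denominator is bounded below and $\pi(y)\le C\pi(y')$. By (3.5) and (3.6), the squared errors contribute at most $C\mathcal E(f)$. This proves (3.7).

*Step 3: the mean-field gap.* Let $\chi:\mathbb R^2\to[0,1]$ be Lipschitz, equal to $1$ on $B_{\delta/4}$ and to $0$ outside $B_{\delta/2}$. Apply Lemma 3.1 to $\chi(s(y))F(y)$, extended by zero.

For large $n$ all its non-zero increments occur on the events $\mathcal G_i$, where $\mu$ and $\pi$ are comparable up to a common factor. The increments of $\chi$ are $O(1/n)$, so they contribute $O(1/n)$ in total. Using (3.6) and (3.7), we find $b\in\mathbb R$ such that

$$\Delta:=\mathbb E[(f-b)^2;\ \mathcal G]\le C\mathcal E(f)+C/n,\qquad\mathcal G=\{s\in B_{\delta/4}\}.$$

Take $\varepsilon=\min(\delta/8,1/20)$. Proposition 2.4 with $M=m$, applied to $f$ and to the constant $1$, gives for large $n$

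$$\mathbb E[f^2;\ \mathcal G^c]\le\varepsilon+C\mathcal E(f),\qquad\pi(\mathcal G^c)\le\varepsilon.$$

Since $\pi(\mathcal G)\ge1/2$, we have $b^2\le4+4\Delta$. Therefore

$$1\le\mathbb E(f-b)^2\le\Delta+2\,\mathbb E[f^2;\mathcal G^c]+2\varepsilon b^2\le10\varepsilon+C\mathcal E(f)+C/n.$$

For large $n$ this yields $\operatorname{Var}_\pi f\le C\mathcal E(f)$.

*Step 4: general $P$.* We repeat the argument of [12]. For a configuration $x$ with $m-1$ particles let $\varphi_x(i)=f(x+e_i)$. By (2.1),

$$\mathcal E_P(f)=\kappa\sum_x\pi_{m-1}(x)\langle\varphi_x,(I-P)\varphi_x\rangle\ge\lambda(P)\,\mathcal E(f). \tag{3.8}$$

This inequality holds at any density. Together with Step 3 it proves the lower bound.

For the upper bound take $f=\sum_i\varphi_ix_i$ with $\varphi\perp\mathbf 1$. Then

$$\mathcal E_P(f)=\kappa\langle\varphi,(I-P)\varphi\rangle,\qquad\operatorname{Var}_\pi f=\frac n{n-1}\operatorname{Var}_\pi(x_1)\,\|\varphi\|_2^2.$$

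By Proposition 2.4 with $f=1$, the law of $x_1$ tends to $\nu$ under both $\pi_m$ and $\pi_{m-1}$. So $\operatorname{Var}_\pi(x_1)$ is bounded below, and

$$\kappa=\frac{r(1)\,\pi_m(x_1=1)}{\pi_{m-1}(x_1=0)}\longrightarrow z(\varrho).$$

Optimising over $\varphi$ finishes the proof. ∎

## 4. On the mixing time

In this section $r(k)\to1$ and $\lambda(P)\ge\lambda_0>0$. Put $Q=P^{\mathsf T}$, and let $\Pi$ be the matrix with all entries $1/n$. Define

$$\Gamma=\int_0^\infty\big(e^{t(Q-I)}-\Pi\big)\,dt,\qquad g=\max_v\Gamma_{vv}.$$

Then $(I-Q)\Gamma=\Gamma(I-Q)=I-\Pi$ and $\Pi\Gamma=\Gamma\Pi=0$. The mean hitting time of $v$ from the uniform law is $n\Gamma_{vv}$ [1, Chapter 2]. Thus $t_{\rm hit}=ng$.

**Lemma 4.1.** *We have $\|\Gamma\|_{2\to2}\le1/\lambda_0$, $\|\Gamma\|_{\infty\to\infty}\le C\log n$ and $\Gamma_{ij}\le\Gamma_{jj}$. Moreover,*

$$\langle\varphi,\Gamma\varphi\rangle\ge\tfrac12\|\varphi-\Pi\varphi\|_2^2\qquad\text{for all }\varphi\in\mathbb R^n. \tag{4.1}$$

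*In particular $1/4\le g\le1/\lambda_0$.*

*Proof.* The integrand defining $\Gamma$ has norm at most $e^{-\lambda_0t}$ on $\ell^2$, and at most $\min(2,\sqrt n\,e^{-\lambda_0t})$ on $\ell^\infty$. This gives the first two bounds.

For $i\ne j$ we have $((I-Q)\Gamma e_j)_i=-1/n<0$. So $\Gamma e_j$ can attain its maximum only at $j$.

Finally, let $\psi=\Gamma\varphi$. Since $\|Q\psi\|_2\le\|\psi\|_2$,

$$\langle\varphi,\Gamma\varphi\rangle=\langle(I-Q)\psi,\psi\rangle\ge\tfrac12\|(I-Q)\psi\|_2^2,$$

which is (4.1). ∎

Fix a deterministic initial state for each $n$ and a horizon $T<\infty$. On the time scale $n$ we write

$$u(\tau)=\frac{X(n\tau)}n,\qquad r_i(\tau)=r(X_i(n\tau)),\qquad\zeta=\frac1n\sum_ir_i=\sum_kr(k)c_k.$$

As a function of $c$, the average rate $\zeta$ is Lipschitz in $\ell^1$, and $\zeta(\nu_z)=z$.

Let $f_\tau^2\pi$ be the law of $X(n\tau)$, with $f_\tau\ge0$. Since $r$ is bounded above and below on $k\ge1$, we have $\min\pi\ge e^{-Cn}$. So the initial relative entropy is at most $Cn$.

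The inequality $a\log(b/a)\le2\sqrt a(\sqrt b-\sqrt a)$ shows that the entropy decreases in $\tau$ at rate at least $2n\mathcal E_P(f_\tau)$. By (3.8),

$$\int_0^\infty\mathcal E(f_\tau)\,d\tau\le C. \tag{4.2}$$

Consequently, for every set $\mathcal C$ as in Lemma 2.1,

$$\int_0^T\mathbf 1_{\{c(X(n\tau))\in\mathcal C\}}\,d\tau\to0\quad\text{in probability}. \tag{4.3}$$

The drift of $X$ is $-(I-Q)(r(X_i))_i$, so the drift of $(\Gamma X)_i$ is $\zeta-r(X_i)$. We therefore introduce the potential

$$\phi_i(\tau)=(\Gamma u(0))_i+\int_0^\tau(\zeta-r_i)\,d\tau'.$$

The martingale part of $(\Gamma X)_i$ has bounded jumps. Its predictable quadratic variation grows at rate

$$\sum_{j,k}P_{jk}\,r(X_j)(\Gamma_{ik}-\Gamma_{ij})^2\le C\sum_j\Gamma_{ij}^2\le C.$$

A martingale started at $0$, with jumps bounded by $b$ and predictable variation at most $V$, leaves $[-a,a]$ with probability at most $2\exp(-a^2/(2V+2ab))$ [9, Lemma 2.1]. Take $a=n^{2/3}$ and a union bound over $i$. With probability tending to one,

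$$\sup_{\tau\le T}\|\phi(\tau)-\Gamma u(\tau)\|_\infty\le n^{-1/3}. \tag{4.4}$$

The next lemma shows that a positive maximum of the potential evolves according to a heavily occupied site. The rate at such a site is close to $1$, however $r$ behaves at small occupation numbers.

**Lemma 4.2** (***Maximum principle for the potential***). *Assume (4.4), and let $v$ be a site with $\Gamma_{vv}=g$. Let $\psi$ be either $\phi$ or $\phi-(\phi_v/g)\Gamma e_v$, and set*

$$\mathfrak m(\tau)=\max_i\big(\psi-n^{-1/6}\Gamma\psi\big)_i.$$

*On $[0,T]$ we have $\mathfrak m\ge0$, $|\mathfrak m'|\le C$ and $\mathfrak m=\max_i\psi_i+o(1)$.*

*Fix $\varepsilon>0$. For large $n$ and almost every $\tau$ with $\mathfrak m(\tau)\ge\varepsilon$, there is a site $i$ such that*

$$r_i(\tau)=1+o(1),\qquad\mathfrak m'(\tau)=\psi_i'(\tau)+o(1).$$

*The errors are bounded by deterministic sequences tending to zero.*

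*Proof.* Both $\psi$ and $\psi'$ are bounded in $\ell^\infty$, and $\Pi\psi=0$. Also $n^{-1/6}\|\Gamma\|_{\infty\to\infty}\to0$. This proves the first assertions. It also gives $\mathfrak m'=\psi_i'+o(1)$ for almost every $\tau$ and every maximising site $i$.

At such a site,

$$0\le\big((I-Q)(\psi-n^{-1/6}\Gamma\psi)\big)_i=((I-Q)\psi)_i-n^{-1/6}\psi_i.$$

If $\mathfrak m\ge\varepsilon$, then $\psi_i\ge\varepsilon/2$. For the second choice of $\psi$ this implies $i\ne v$, because $\psi_v=0$. In both cases (4.4) gives $((I-Q)\psi)_i\le u_i+3n^{-1/3}$. Hence

$$X_i(n\tau)\ge\tfrac\varepsilon2n^{5/6}-3n^{2/3}\to\infty,$$

and so $r_i=1+o(1)$. ∎

The last ingredient converts information on the occupation numbers into an entropy bound.

**Lemma 4.3.** *Let $\varrho<\varrho_s$ and $\nu=\nu_{z(\varrho)}$. Let $\mu=f^2\pi$ be a sequence of laws such that $\mathcal E(f)=o(n)$ and $d(c,\nu)\to0$ in $\mu$-probability. Then the relative entropy satisfies $H(\mu|\pi)=o(n)$.*

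*Proof.* Let $\mathcal S$ denote Shannon entropy. We have $\pi(x)\ge\prod_i\nu(x_i)$ and $|\log\nu(k)|\le C(1+k)$. Since $d(c,\nu)$ is bounded,

$$H(\mu|\pi)\le n\mathcal S(\nu)-\mathcal S(\mu)+o(n).$$

Independently of $x\sim\mu$, order the sites uniformly at random and choose a uniform site $i$. Let $p$ be the conditional law of $x_i$ given the ordering, the site $i$ and the earlier coordinates. The chain rule says that $\mathcal S(\mu)/n$ is the expectation of $\mathcal S(p)$. By Fatou's lemma it suffices to prove that $p(k)\to\nu(k)$ in probability for each $k$.

Fix the ordering and $i$. Let $j$ be a later site, and let $h$ be a function of the earlier coordinates with $|h|\le1$. By (2.2) and Cauchy–Schwarz,

$$\Big|\mu\Big[h\big(r(k)\mathbf 1_{\{x_i=k\}}-r(x_j)\mathbf 1_{\{x_i=k-1\}}\big)\Big]\Big|\le C\,\mathbb E\big[r(x_i)(f(x^{ij})-f(x))^2\big]^{1/2}.$$

The average of the right-hand side over pairs $i\ne j$ is at most $C(\mathcal E(f)/n)^{1/2}=o(1)$.

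Given their number $N$, the later sites form a uniform sample. The mean of $r(x_j)$ over them thus differs from $\zeta$ by $O(N^{-1/2})$ in $L^2$. Moreover $N\to\infty$ and $\zeta\to z(\varrho)$ in probability.

Take $h$ to be the sign of $r(k)p(k)-z(\varrho)p(k-1)$. Averaging over $j$, the ordering and $i$, we obtain

$$r(k)p(k)-z(\varrho)p(k-1)\to0\quad\text{in }L^1,\qquad k\ge1.$$

Finally, $\sum_{k>K}p(k)$ has expectation at most $m/(nK)$. The recursion and this tightness identify the limit as $\nu$. ∎

*Proof of Theorem 1.2.* Clearly $\mathcal I(\varrho)<\infty$ for $\varrho<\varrho_s$.

Suppose $\varrho_s<\infty$. Then $Z(1)<\infty$, because $(\log Z)'=R(z)/z$. Hence $zR'(z)=\operatorname{Var}\nu_z\ge\nu_z(0)\nu_z(1)$ is bounded below near $z=1$. It follows that $1-z(s)\le C(\varrho_s-s)$ near $\varrho_s$, and so $\mathcal I(\varrho_s)=\infty$.

*Upper bound.* Let $\varrho<\bar\varrho<\varrho_s$ and $\eta\in(0,1)$. Take any sequence of initial states and $T=\mathcal I(\varrho)/\lambda_0+3$. We use Lemma 4.2 with $\psi=\phi$.

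For fixed $K$, split $X_i=X_i\wedge K+(X_i-K)_+$. Lemma 4.1 gives

$$\max_i(\Gamma u)_i\le CKn^{-1/2}+g\,\mathcal T_K(c).$$

Therefore

$$\sum_k(k\wedge K)c_k=\frac mn-\mathcal T_K(c)\le\varrho-\frac{\mathfrak m}g+o(1).$$

Given a small $\varepsilon>0$, choose $K$ so large that the closed set

$$\mathcal C=\Big\{c\in\mathcal P_{\bar\varrho}:\ \zeta(c)\ge z\Big(\sum_k(k\wedge K)c_k\Big)+\varepsilon\Big\}$$

contains no $\nu_z$. By Lemma 4.2, for large $n$ and almost everywhere on $\{\mathfrak m\ge\varepsilon\}$,

$$\mathfrak m'\le-\big(1-z(\varrho-\mathfrak m/g)\big)+2\varepsilon+C\mathbf 1_{\{c\in\mathcal C\}}. \tag{4.5}$$

The function $\Theta=g\,\mathcal I(\varrho-\mathfrak m/g)$ satisfies $\Theta(0)\ge-o(1)$ and $\Theta\le g\mathcal I(\varrho)$. While $\mathfrak m\ge\varepsilon$, inequality (4.5) gives

$$\Theta'\ge1-\frac{2\varepsilon}{1-z(\varrho)}-C\mathbf 1_{\{c\in\mathcal C\}}.$$

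Let $\varepsilon$ be small in terms of $\eta$. By (4.3), with probability tending to one, $\mathfrak m\le\varepsilon$ at some time before $g\mathcal I(\varrho)+\eta$. By (4.5) and (4.3) again, it then stays below $2\varepsilon$ until time $T$.

On the other hand, (4.1) and (4.4) give

$$\|u\|_2^2\le2\langle u,\Gamma u\rangle+o(1)\le2\varrho\,\mathfrak m+o(1).$$

As $\varepsilon$ is arbitrary, $\|u(\tau)\|_\infty\to0$ in probability, uniformly for $\tau\in[g\mathcal I(\varrho)+\eta,\,T]$.

By (4.2) there is a deterministic $\tau_n\in[g\mathcal I(\varrho)+\eta,\ g\mathcal I(\varrho)+2\eta]$ with $\mathcal E(f_{\tau_n})\le C/\eta$. Let $\mu$ be the law of $X(n\tau_n)$, and choose $M=o(n)$ such that $\mu(\|x\|_\infty\le M)\to1$. Proposition 2.4 shows that $d(c,\nu_{z(\varrho)})\to0$ in $\mu$-probability. Lemma 4.3 then gives $H(\mu|\pi)=o(n)$.

By Section 3, $\operatorname{gap}(P)\ge\gamma_0$ for some $\gamma_0>0$. The set $B=\{d\mu/d\pi\le e^{\gamma_0\eta n}\}$ satisfies

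$$\mu(B^c)\le\frac{H(\mu|\pi)+1}{\gamma_0\eta n}\to0.$$

The density of $\mu(\cdot|B)$ has $L^2(\pi)$ norm at most $2e^{\gamma_0\eta n/2}$. After a further time $\eta n$, its $L^2$ distance from $1$ is at most $2e^{-\gamma_0\eta n/2}$. Hence the law of $X$ at time $n(g\mathcal I(\varrho)+3\eta)$ is at total variation distance $o(1)$ from $\pi$. Since $g\ge1/4$ and $\eta$ is arbitrary, the upper bound follows.

*Lower bound.* Now $\varrho>0$ is arbitrary. Fix $0<\bar\varrho<\min(\varrho,\varrho_s)$ and $T=\mathcal I(\bar\varrho)/\lambda_0$. Start with all particles at a site $v$ such that $\Gamma_{vv}=g$. Set

$$\ell(\tau)=\frac{m-X_v(n\tau)}{n-1},\qquad\sigma=T\wedge\inf\{\tau:\ell(\tau)>\bar\varrho\}.$$

On $[0,\sigma]$ we have $X_v\ge(\varrho-\bar\varrho)n/2$ for large $n$, and thus $r_v=1+o(1)$. In the rest of the proof, $o(1)$ denotes a quantity tending to zero in probability, uniformly on $[0,\sigma]$.

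Apply Lemma 4.2 with $\psi=\phi-a\Gamma e_v$, where $a=\phi_v/g$. Here $\psi(0)=0$. Almost everywhere on $\{\mathfrak m\ge\varepsilon\}$,

$$\mathfrak m'=(\zeta-1)(1-\Gamma_{iv}/g)+o(1)\le C(\zeta-1)_++o(1).$$

No $\nu_z$ has $z>1$. So (4.3), applied to the sets $\{c\in\mathcal P_{\varrho+1}:\zeta\ge1+\varepsilon\}$, shows that $\int_0^T(\zeta-1)_+\,d\tau\to0$ in probability. It follows that $\max_i\psi_i=o(1)$.

Since $\psi_v=0$ and $u\ge0$,

$$\langle u-ae_v,\Gamma(u-ae_v)\rangle=\langle u,\psi\rangle+o(1)\le o(1).$$

By (4.1), $\|u-ae_v\|_2=o(1)$. As $ga'=\zeta-r_v$, we conclude that

$$\max_{i\ne v}u_i=o(1),\qquad\ell(\tau)=\frac1g\int_0^\tau(1-\zeta)\,d\tau'+o(1). \tag{4.6}$$

Conditionally on $x_v$, the measure $\pi$ is the invariant measure for $m-x_v$ particles on $n-1$ sites. The corresponding conditional mean-field Dirichlet forms average to at most $2\mathcal E$. Apply Proposition 2.4 for each value of $x_v$ with $m-x_v\le\bar\varrho(n-1)$. For large $n$,

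$$\mathbf P\Big(\ell(\tau)\le\bar\varrho,\ \max_{i\ne v}X_i(n\tau)\le M,\ |\zeta-z(\ell)|>C\varepsilon\Big)\le\varepsilon+C_\varepsilon\frac Mn\mathcal E(f_\tau).$$

By (4.6) we may take $M=o(n)$. Integrating in $\tau$ and using (4.2) yields $\int_0^\sigma|\zeta-z(\ell)|\,d\tau=o(1)$.

Thus $\tilde\ell(\tau)=g^{-1}\int_0^\tau(1-z(\ell))\,d\tau'$ satisfies

$$\tilde\ell=\ell+o(1),\qquad g\tilde\ell'=1-z(\tilde\ell)+o(1).$$

Since $z(\bar\varrho)<1$, integration gives $g\,\mathcal I(\ell(\tau))=\tau+o(1)$ on $[0,\sigma]$. For every small $\eta>0$ we therefore have $\sigma>g\mathcal I(\bar\varrho)-\eta$ with probability tending to one.

At time $n(g\mathcal I(\bar\varrho)-\eta)$, the event $\{x_v\ge(\varrho-\bar\varrho)n/2\}$ then has probability $1-o(1)$. Under $\pi$ it has probability $O(1/n)$, because $\mathbb Ex_v=m/n$. So the total variation distance at that time tends to $1$. Letting $\eta\downarrow0$ and $\bar\varrho\uparrow\min(\varrho,\varrho_s)$ proves the lower bound, including the case $\mathcal I(\varrho)=\infty$. ∎

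*End of the proof of Theorem 1.1.* Let $\varrho\ge\varrho_s$, and normalise $z_s=1$. Suppose the mean-field gap is bounded below along a subsequence. Since $\min\pi\ge e^{-Cn}$, decay in $L^2(\pi)$ gives $t_{\rm mix}(1/4)\le Cn$ along it. This contradicts the lower bound in Theorem 1.2. ∎
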